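\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\kt}[1]{\textup{(#1)}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\ceq}{\coloneqq}
\newcommand{\tors}{/\mathrm{tors}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\even}{\mathrm{even}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\OG}{OG}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\NS}{NS}
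\DeclareMathOperator{\Hdg}{Hdg}

\begin{document}
\title{Jordan blocks and irrationality of K\"uchle fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Fay's theorem on the irrationality of very general K\"uchle fourfolds of types \kt{b8}, \kt{b11}, \kt{c1} and \kt{c6}, without computing their quantum cohomology. In types \kt{b11} and \kt{c6} that computation is replaced by the Hodge--Riemann relations, and in types \kt{b8} and \kt{c1} by counting the lines that meet two Schubert surfaces. The underlying rationality criterion is deduced directly from Iritani's blowup formula.
\end{abstract}

\maketitle

\section{Introduction}

K\"uchle fourfolds are the Fano fourfolds of index one, cut out of Grassmannians by sections of homogeneous vector bundles, that are listed in~\cite{kuchle}. We give a proof of the following theorem that can be checked entirely by hand.

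\begin{theorem}[Fay, {\cite[Theorem~1.1]{fay}}]\label{thm:main}
If $X$ is a very general K\"uchle fourfold of type \kt{b8}, \kt{b11}, \kt{c1} or \kt{c6}, then $X$ is not rational.
\end{theorem}

Fay shows that a rational $X$ would share its transcendental lattice with a surface $S$ of Picard rank one, and that this contradicts Noether's formula. The main labour is to find the Picard rank. It is read off from the multiplicity of an eigenvalue of a $6\times6$ or $7\times7$ matrix of Gromov--Witten invariants of degree up to five, calculated by computer for each family. We look at the Jordan blocks of this eigenvalue in place of its multiplicity. These are constrained by the cup product and by lines, so the matrix is never needed.

To state the criterion, let $X$ be a fourfold. Write $A_X$ for the lattice of Hodge classes in $H^4(X,\ZZ)\tors$ and $T_X$ for its orthogonal complement, and put
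\[
d_X\ceq|\det A_X|,\qquad n_X\ceq 9+12\,h^{3,1}(X)-\rk T_X .
\]
Let $\Hdg(X)$ be the space of rational Hodge classes of all degrees. Quantum multiplication by the Euler vector field, recalled in Section~\ref{sec:monodromy}, is an operator $U_X$ with power series coefficients that preserves $\Hdg(X)$.

\begin{proposition}[Discriminant obstruction]\label{prop:criterion}
Let $X$ be a Fano fourfold with $b_2(X)=1$ and $h^{3,1}(X)\ge2$, such that $U_X$ acts on $T_X$ by a scalar $\lambda$. Let $N$ be the restriction of $U_X-\lambda$ to $\Hdg(X)$, and assume that
\[
n_X\le1\qquad\text{or}\qquad\dim\ker N\le1 .
\]
If $X$ is rational, then $d_X\le n_X$.
\end{proposition}

Table~\ref{tab:obstruction} shows how the criterion applies to the four families.

\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{@{}cccccc@{}}
\toprule
Type & $h^{3,1}(X)$ & $\rk T_X$ & $n_X$ & $d_X$ & Hypothesis used\\
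\midrule
\kt{b8}  & $3$ & $42$    & $3$    & $\ge12$ & $\dim\ker N\le1$\\
\kt{b11} & $2$ & $\ge32$ & $\le1$ & $\ge3$  & $n_X\le1$\\
\kt{c1}  & $5$ & $60$    & $9$    & $21$    & $\dim\ker N\le1$\\
\kt{c6}  & $2$ & $\ge32$ & $\le1$ & $\ge3$  & $n_X\le1$\\
\bottomrule
\end{tabular}
\medskip
\caption{Invariants of a very general member. In every row $d_X>n_X$.}
\label{tab:obstruction}
\end{table}

\subsection*{Related work}
The closest work is~\cite{fay}. From it we take the final comparison of a discriminant with Noether's formula, the comparison of incidence correspondences in Lemma~\ref{lem:incidence}, which is a weak form of \cite[Proposition~3.1]{fay}, and the use of Schubert planes to control $A_X$ \cite[Proposition~4.9]{fay}. All of these are proved below in the form we need. Scalar action through monodromy was combined with Noether's formula, without quantum computations, by Benedetti--Fay--Gu\'er\'e--Manivel--Perrin \cite[Theorem~4.1]{bfgmp}. Their criterion requires $n_X\le0$.

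The idea of following the eigenvalues of $U_X$ through a weak factorization belongs to the theory of Hodge atoms of Katzarkov--Kontsevich--Pantev--Yu~\cite{kkpy}. That it respects integral transcendental lattices is due to Gu\'er\'e \cite[Proposition~26]{guere-integral}, who credits an earlier form of the result to a preprint of OpenAI. Section~\ref{sec:criterion} contains a different proof. It replaces Gu\'er\'e's explicit evaluation of the blowup isomorphism with the classical fact that a matrix commuting with its derivatives has constant spectral projectors. The nilpotent part of $U_X$ was used as a birational obstruction by Gu\'er\'e~\cite{guere-cubic}, and its Jordan type by Cai--Harder--Lee~\cite{chl}, who work over fields of fractions as we do. Both papers also describe the atoms of surfaces. The step that appears to be new is Lemma~\ref{lem:HR}, which prevents $S$ from being an elliptic surface.

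Our one deep input from quantum cohomology is Iritani's blowup formula~\cite{iritani,iritani-notes}, stated as Theorem~\ref{thm:iritani}. The proof in~\cite{fay} also depends on it, through \cite{kkpy} and \cite{guere-integral}. We do not use the results of those three papers, nor Quantum Lefschetz, mirror theorems, or Zariski density of monodromy.

\subsection*{Outline}
Section~\ref{sec:monodromy} shows that $U_X$ is a scalar on vanishing cohomology and gives two constraints on $N$. Section~\ref{sec:lines} proves that $\dim\ker N\le1$ in types \kt{b8} and \kt{c1}. We bound $d_X$ and $n_X$ in Section~\ref{sec:lattices}, prove Proposition~\ref{prop:criterion} in Section~\ref{sec:criterion}, and conclude in Section~\ref{sec:results}. We work over $\CC$, and all fourfolds and surfaces are smooth, connected and projective.

\section{Monodromy and the Vanishing Eigenvalue}\label{sec:monodromy}

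\subsection*{The quantum product}
Let $W$ be a smooth projective variety, with Poincar\'e pairing $(\ ,\ )$. Choose a basis $\phi_0=1,\phi_1,\dots$ of $\Hdg(W)$ with $\phi_i\in H^{2d_i}(W,\QQ)$, and put $\tau=\sum t_i\phi_i$. The quantum product on $H^\even(W)$ and the operator $U_W=U_W(\tau)$ are given by
\[
(a\star b,c)=\sum_{\beta,m}\frac{Q^\beta}{m!}\langle a,b,c,\tau,\dots,\tau\rangle_{0,m+3,\beta},
\qquad
U_W=\Bigl(c_1(W)+\sum_i(1-d_i)t_i\phi_i\Bigr)\star ,
\]
where $\beta$ runs over effective curve classes modulo torsion. The coefficients lie in the domain $\QQ[[Q,t]]$. Kernels and images are taken over its field of fractions, and extensions of scalars are often left implicit.

We use the standard properties of Gromov--Witten invariants~\cite{km}: associativity, deformation invariance, the unit and divisor equations, and the virtual dimension $\dim W-3+c_1(W)\cdot\beta+m$ of $\Mbar_{0,m}(W,\beta)$. Since virtual classes are algebraic, each $\phi_i\star$ preserves $\Hdg(W)$. Being self-adjoint, it also preserves the orthogonal complement of $\Hdg(W)$ in $H^\even(W)$. For a fourfold with $h^{2,0}=0$ this complement is spanned by $T_W$.

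Order the monomials $Q^\beta t^a$ by $\omega\cdot\beta+|a|$, for an ample class $\omega$, and break ties lexicographically. This is a well-ordering compatible with multiplication. The \emph{leading term} of a nonzero series is the one with the smallest monomial.

\subsection*{Vanishing cohomology}
Let $Y\subset\PP^M$ be smooth of dimension at least five, and let $i\colon X\hookrightarrow Y$ be a very general linear section of dimension four, with hyperplane class $H$. Assume that
\begin{equation}\label{eq:standing}
H^4(Y,\QQ)\subset\Hdg(Y),\qquad c_1(X)=H,\qquad b_2(X)=1,\qquad h^{3,1}(X)>0 .
\end{equation}
We index curve classes on $X$ by their degree and write $Q^\beta=q^{H\cdot\beta}$.

\begin{lemma}\label{lem:scalar}
Under \eqref{eq:standing}, restriction identifies $H^4(Y,\QQ)$ with $A_X\otimes\QQ$, and $U_X$ acts on $T_X$ by a scalar $\lambda\in\QQ[[q,t]]$.
\end{lemma}

\begin{proof}
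View $X$ as a hyperplane section of a smooth five-dimensional linear section of $Y$. Lefschetz theory \cite[\S\S2.3, 3.2]{voisin} shows that $i^*$ is injective on $H^4(Y,\QQ)$, and that $H^4(X,\QQ)$ is the orthogonal sum of its image and the span $V$ of the vanishing cycles. These cycles are conjugate up to sign under monodromy, the reflections in them are monodromy transformations, and $V$ is irreducible. As $X$ is very general, the Hodge classes in $V$ form a subrepresentation. It is proper because $H^{3,1}(X)\subset V\otimes\CC$, so it is zero. This gives the first assertion, and $T_X\otimes\QQ=V$.

Monodromy now fixes $\Hdg(X)$ pointwise, so it commutes with $U_X$ by deformation invariance. A vanishing cycle spans the $(-1)$-eigenspace of its reflection and is therefore an eigenvector of $U_X$. Conjugate cycles have the same eigenvalue.
\end{proof}

\subsection*{Two constraints on the Jordan blocks}
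If $b_2(X)=1$ and $H$ is ample, then cup product with $H$ is injective on $H^0$, $H^2$ and $H^6$. The Hodge--Riemann relations therefore give, for $0\ne p\in\Hdg(X)$,
\begin{equation}\label{eq:HR}
H\smile p=0\ \text{ and }\ (p,1)=0
\quad\Longrightarrow\quad
p\in H^4(X,\QQ)\ \text{ and }\ (p,p)>0 .
\end{equation}

\begin{lemma}\label{lem:HR}
Let $X$ be a Fano fourfold with $b_2(X)=1$, such that $U_X$ acts on $T_X\neq0$ by a scalar $\lambda$. Then $N=(U_X-\lambda)|_{\Hdg(X)}$ satisfies $\dim(\ker N\cap\im N)\le1$. Equivalently, at most one Jordan block of $N$ with eigenvalue zero has size greater than one.
\end{lemma}

\begin{proof}
The constant term of $U_X$ is cup product with $H=c_1(X)$. This is nilpotent, so $\lambda$ has no constant term, and $N$ also has constant term $H\smile$.

If the lemma fails, then $\ker N\cap\im N$ contains some $x\ne0$ with $(x,1)=0$. Since $N$ is self-adjoint, $(x,x)=0$. Clear denominators and let $p\in\Hdg(X)$ be the leading coefficient of $x$. The equations $Nx=0$, $(x,1)=0$ and $(x,x)=0$ give $H\smile p=0$, $(p,1)=0$ and $(p,p)=0$. This contradicts \eqref{eq:HR}.
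\end{proof}

Now return to \eqref{eq:standing}. At $t=0$, only curves of degree one contribute to $(H\star v,w)$ when $v,w\in H^4(X)$. Hence $\lambda|_{t=0}=\lambda_1q$, where $\lambda_1\in\QQ$ satisfies
\begin{equation}\label{eq:lambda}
\langle v,w\rangle_{0,2,1}=\lambda_1(v,w)\qquad\text{for }v,w\in T_X .
\end{equation}

\begin{lemma}\label{lem:kernel}
Assume \eqref{eq:standing}. If $\dim\ker N\ge2$, then there is a nonzero $p\in A_X\otimes\QQ$ with $H\smile p=0$ and $\langle p,p\rangle_{0,2,1}=\lambda_1(p,p)$.
\end{lemma}

\begin{proof}
At $t=0$ the entries of $N$ are polynomials in $q$. Setting $q=1$ as well gives an operator $N_1$ on $\Hdg(X)$ whose rank is at most that of $N$. So $N_1x=0$ for some $x\neq0$ with $(x,1)=0$. The operator $N_1$ is the sum of $H\smile$ and terms that do not raise degree. Thus the highest nonzero homogeneous component $p$ of $x$ satisfies $H\smile p=0$, and it lies in $H^4$ by \eqref{eq:HR}. Writing $x=p+aH+b$, we find
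\[
0=(N_1x,p)=\langle p,p\rangle_{0,2,1}-\lambda_1(p,p)+a\,(H^2,p),
\]
and the last term is zero.
\end{proof}

\section{Lines and the Incidence Correspondence}\label{sec:lines}

Let $\mathcal S$ and $\mathcal Q$ be the tautological subbundle and quotient bundle on $\Gr(k,m)$. The Schubert classes $\sigma_2=c_2(\mathcal Q)$ and $\sigma_{11}=c_2(\mathcal S^\vee)$ have sum $H^2$. They take the values $(1,0)$ and $(0,1)$ respectively on the planes
\[
\Pi_2=\{L: F_{k-1}\subset L\subset F_{k+2}\},\qquad
\Pi_{11}=\{L: F_{k-2}\subset L\subset F_{k+1}\},
\]
where $F_j$ always denotes a fixed subspace of dimension $j$.

In this section $Y$ is $\Gr(3,6)$ or the orthogonal Grassmannian $\OG(2,7)\subset\Gr(2,7)$, of dimension $n=9$ or $7$. Its very general linear section $X$ of dimension four is of type \kt{c1} or \kt{b8}. In both cases $-K_Y=(n-3)H$, and the Bruhat decomposition shows that $H^4(Y,\QQ)$ is algebraic of dimension two. Together with K\"uchle's Hodge numbers in Table~\ref{tab:data}, this gives \eqref{eq:standing}.

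For $\Gr(3,6)$, the planes $\Pi_2$ and $\Pi_{11}$ form a basis of $H_4(Y,\QQ)$. For $\OG(2,7)$, a basis consists of $\Pi_{11}$, with $F_3$ isotropic, and the quadric surface
\[
C=\{L\text{ isotropic}: F_1\subset L\subset F_5\},
\]
where $F_1$ is isotropic and $F_5$ is general with $F_1\subset F_5\subset F_1^\perp$. On $C$ the classes $(\sigma_2,\sigma_{11})$ take the values $(2,0)$.

Since $Y$ is homogeneous, its scheme of lines is smooth of the expected dimension $2n-6$. The pairs of distinct points lying on a line of $Y$ thus form a smooth locally closed subset $I^\circ\subset Y\times Y$ of codimension four. Its closure $I$ defines a symmetric bilinear form
\[
I(\Sigma,\Sigma')\ceq[I]\cdot(\Sigma\times\Sigma')\qquad\text{on }H_4(Y,\QQ).
\]

\begin{lemma}\label{lem:incidence}
Let $i_*\colon H^4(X,\QQ)\cong H_4(X,\QQ)\to H_4(Y,\QQ)$ be the pushforward. Then
\[
\langle x,y\rangle_{0,2,1}=I(i_*x,i_*y)+\lambda_1(x,y)\qquad\text{for }x,y\in H^4(X,\QQ).
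\]
\end{lemma}

\begin{proof}
The $n-4$ linear equations of $X$ are general, so Bertini's theorem applies in two ways. First, the lines of $X$ form a smooth scheme of dimension two. Hence $\Mbar_{0,2}(X,1)$ is smooth of the expected dimension, and $\langle x,y\rangle_{0,2,1}$ is the integral of $x\boxtimes y$ over its image cycle $I_X$ in $X\times X$. Second, linear forms take independent values at two distinct points, so $X\times X$ meets $I^\circ$ transversally.

A line of $Y$ through two distinct points of $X$ lies in $X$. Therefore $[I_X]$ and $(i\times i)^*[I]$ agree on the complement of the diagonal $\Delta\subset X\times X$. As $\Delta$ is irreducible of codimension four, their difference is $c[\Delta]$ for some $c\in\QQ$. This proves the formula with $c$ in place of $\lambda_1$. Since $i_*$ vanishes on $T_X$, equation \eqref{eq:lambda} gives $c=\lambda_1$.
\end{proof}

\begin{proposition}\label{prop:lines}
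For very general $X$ of type \kt{c1} or \kt{b8}, we have $\dim\ker N\le1$.
\end{proposition}

\begin{proof}
Suppose not, take $p$ as in Lemma~\ref{lem:kernel}, and put $\Sigma=i_*p$. Then $H^2\cdot\Sigma=0$, and $I(\Sigma,\Sigma)=0$ by Lemma~\ref{lem:incidence}. Also $\Sigma\ne0$, because $p$ is restricted from $Y$ and $(p,p)>0$. After rescaling, $\Sigma$ is therefore $\Pi_2-\Pi_{11}$ in type \kt{c1} and $C-2\Pi_{11}$ in type \kt{b8}. By Kleiman transversality, the form $I$ counts the pairs $(L,L')$, on general translates of two surfaces, that lie on a line of $Y$. We mark the data of the second surface with primes.

\emph{Type \kt{c1}.} The condition on the pair is $\dim(L+L')=4$. On $\Pi_2\times\Pi_2$ it forces $L+L'=F_2+F_2'$, and $L$ and $L'$ are the intersections of this space with $F_5$ and $F_5'$. So $I(\Pi_2,\Pi_2)=1$, and $I(\Pi_{11},\Pi_{11})=1$ by the self-duality of $\Gr(3,6)$. On $\Pi_2\times\Pi_{11}$, the two-dimensional subspaces $F_2$ and $L\cap L'$ of $L$ would share a nonzero vector, whereas $F_2\cap F_4'=0$. So $I(\Pi_2,\Pi_{11})=0$. This gives $I(\Sigma,\Sigma)=2$, a contradiction.

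\emph{Type \kt{b8}.} The condition is that $L+L'$ be isotropic of dimension three. We have $I(\Pi_{11},\Pi_{11})=0$ because $F_3\cap F_3'=0$, and $I(C,C)=0$ because $F_1$ is not orthogonal to $F_1'$. On $\Pi_{11}\times C$ there is exactly one solution, namely $L=F_3\cap(F_1')^\perp$ and $L'=(L+F_1')\cap F_5'$. This gives $I(\Sigma,\Sigma)=-4$, again a contradiction.
\end{proof}

\section{Algebraic Lattices of K\"uchle fourfolds}\label{sec:lattices}

In each of the four families, $X$ is a linear section, in the Pl\"ucker embedding, of the zero locus $Y$ of a general section of a bundle $\mathcal F$ on a Grassmannian $G$. K\"uchle \cite[Theorem~3.1]{kuchle} shows that $c_1(X)=H$ and $b_2(X)=1$, and determines the numbers $h^{3,1}(X)$ and $b_4(X)$ in Table~\ref{tab:data}. The last column of the table follows from Pieri's rule, since the class $[Y]=c_{\mathrm{top}}(\mathcal F)$ is, in the order of the rows,
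\[
4\sigma_{21},\qquad
\sum_{j=0}^6(-1)^j\sigma_j\sigma_1^{6-j}=\sigma_6+2\sigma_{51}+4\sigma_{42}+2\sigma_{33},\qquad
1,\qquad \sigma_{21}^2 .
\]

\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}ccccccc@{}}
\toprule
Type & $G$ & $\mathcal F$ & $\dim Y$ & $h^{3,1}(X)$ & $b_4(X)$ & $(\sigma_2^2,\ \sigma_2\sigma_{11},\ \sigma_{11}^2)$ on $X$\\
\midrule
\kt{b8}  & $\Gr(2,7)$ & $\operatorname{Sym}^2\mathcal S^\vee$ & $7$ & $3$ & $44$ & $(24,12,8)$\\
\kt{b11} & $\Gr(2,8)$ & $\mathcal Q^\vee(1)$ & $6$ & $2$ & $35$ & $(27,12,6)$\\
\kt{c1}  & $\Gr(3,6)$ & $0$ & $9$ & $5$ & $62$ & $(11,10,11)$\\
\kt{c6}  & $\Gr(3,7)$ & $(\wedge^2\mathcal S^\vee)^{\oplus2}$ & $6$ & $2$ & $34$ & $(18,15,13)$\\
\bottomrule
\end{tabular}
\medskip
\caption{The four families and their classical invariants.}
\label{tab:data}
\end{table}

\begin{lemma}\label{lem:sixfolds}
In types \kt{b11} and \kt{c6}, the sixfold $Y$ has algebraic cohomology and contains a plane $\Pi_2$. Moreover $b_4(Y)\le3$ and $b_4(Y)\le2$ respectively.
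\end{lemma}

\begin{proof}
If a torus acts on $Y$ with a finite number $f$ of fixed points, then $H^\bullet(Y,\QQ)$ is algebraic of dimension $f$ by~\cite{bb}. Hard Lefschetz then gives $f\ge4+3b_4(Y)$.

\emph{Type \kt{b11}.} A section of $\mathcal F$ is an alternating three-form on $\CC^8$, and a general one is equivalent to $\operatorname{tr}([a,b]c)$ on $\mathfrak{sl}_3$ \cite[\S5]{sk}. So $Y$ is the variety of two-dimensional abelian subalgebras of $\mathfrak{sl}_3$, which is studied in~\cite{im}. The diagonal torus fixes exactly the Cartan subalgebra, the six subalgebras $\ker\alpha\oplus\mathfrak g_\alpha$ for roots $\alpha$, and the six subalgebras $\mathfrak g_\alpha\oplus\mathfrak g_\beta$ for adjacent roots. Thus $f=13$. For the plane, let $F_1$ be spanned by $\operatorname{diag}(1,1,-2)$ and let $F_4$ be its centralizer.

\emph{Type \kt{c6}.} Here $Y$ consists of the subspaces isotropic for two general alternating forms on $\CC^7$. Such a pair has the Kronecker normal form~\cite{thompson}
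\[
x_1\wedge x_2+x_3\wedge x_4+x_5\wedge x_6,\qquad x_2\wedge x_3+x_4\wedge x_5+x_6\wedge x_7 .
\]
The action of $\CC^*$ with weight $(-1)^jj$ on $x_j$ rescales each form. Its fixed points on $Y$ are the coordinate subspaces with no two consecutive indices, so $f=\binom53=10$. For the plane, take $F_2=\langle e_1,e_3\rangle$ and $F_5=\{x_2=x_4=0\}$, which are orthogonal to each other for both forms.
\end{proof}

All four families therefore satisfy \eqref{eq:standing}.

\begin{proposition}\label{prop:lattices}
For very general $X$, the numbers $\rk T_X$, $n_X$ and $d_X$ are as stated in Table~\ref{tab:obstruction}.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:scalar} we have $\rk T_X=b_4(X)-b_4(Y)$, which gives the entries for $\rk T_X$ and $n_X$. The same lemma lets us regard $A_X$ as a lattice in $H^4(Y,\QQ)$ containing $\sigma_2$ and $\sigma_{11}$. Its elements have integral degree on every surface in $Y$, because $H_4(X,\ZZ)\to H_4(Y,\ZZ)$ is surjective by the Lefschetz hyperplane theorem.

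In type \kt{c1}, the planes $\Pi_2$ and $\Pi_{11}$ show that $A_X=\ZZ\sigma_2\oplus\ZZ\sigma_{11}$, so $d_X=11^2-10^2=21$. In type \kt{b8}, the surfaces $C$ and $\Pi_{11}$ show that $A_X\subset\ZZ\frac{\sigma_2}{2}\oplus\ZZ\sigma_{11}$, so $d_X\ge(24\cdot8-12^2)/4=12$.

In types \kt{b11} and \kt{c6}, the classes $\sigma_2$ and $\sigma_{11}$ are independent in $A_X/3A_X$. Indeed, suppose that $a\sigma_2+b\sigma_{11}\in3A_X$. The plane $\Pi_2$ gives $3\mid a$, and then $3\mid b$ because $9\nmid\sigma_{11}^2$. In type \kt{c6} the two classes thus form a basis of $A_X/3A_X$, and their Gram determinant is $9$. In type \kt{b11} they span a totally isotropic plane in $A_X/3A_X$, a space of dimension at most three. In both cases the pairing is degenerate modulo $3$, so $3\mid d_X$.
\end{proof}

\section{The Rationality Criterion}\label{sec:criterion}

For a surface $S$, let $T_S$ be the orthogonal complement of $\NS(S)$ in $H^2(S,\ZZ)\tors$, and let $\rho(S)$ be the Picard rank. We write $T_S(-1)$ for its Tate twist, with the sign of the pairing reversed. Throughout this section $W$ is a rational fourfold, so $h^{2,0}(W)=0$.

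\subsection{Constant eigenspaces}

\begin{lemma}\label{lem:constant}
Let $K$ be an algebraic closure of the field of fractions of $\CC[[Q,t]]$. The generalized eigenspaces of $U_W$ on $T_W\otimes K$ have the form $T_\mu\otimes_\CC K$, for an orthogonal decomposition $T_W\otimes\CC=\bigoplus_\mu T_\mu$ indexed by the eigenvalues.
\end{lemma}

\begin{proof}
Let $U$ be the restriction of $U_W$ to $T_W$. For $v,w\in T_W$ put
\[
\Phi=\sum_{\beta,m}\frac{Q^\beta}{m!}\langle v,w,\tau,\dots,\tau\rangle_{0,m+2,\beta},
\qquad\text{so that}\qquad
(\phi_i\star v,w)=\partial\Phi/\partial t_i .
\]
By the dimension formula, every monomial $Q^\beta t^a$ of $\Phi$ has $c_1(W)\cdot\beta+\sum(1-d_i)a_i=1$. With the divisor equation this gives $(Uv,w)=\Phi$. So $\partial U/\partial t_i$ is the restriction of $\phi_i\star$, and it commutes with $U$.

Let $\partial$ be one of the derivations $t_i\,\partial/\partial t_i$, or the derivation $Q^\beta t^a\mapsto(\xi\cdot\beta)Q^\beta t^a$ for a divisor class $\xi$, extended to $K$. In the second case $\partial U=\xi\star$, so in both cases $\partial U$ commutes with $U$. The projector $e$ onto a generalized eigenspace is a polynomial in $U$ over $K$, and hence $\partial e$ commutes with $e$. Differentiating $e^2=e$ gives $(2e-1)\,\partial e=0$. As $(2e-1)^2=1$, we get $\partial e=0$.

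The common constants of these derivations are the complex numbers. For if a quotient $f/g$ of nonzero series is constant, then $f$ and $g$ have the same leading monomial, and applying this to $(f-cg)/g$ for a suitable $c\in\CC$ gives $f=cg$. A constant in $K$ has a minimal polynomial with constant coefficients, so it too lies in $\CC$. Thus $e$ is a complex matrix. Orthogonality follows from the self-adjointness of $U$.
\end{proof}

For each such eigenvalue $\mu$, let $J_\mu$ be the list of sizes of the Jordan blocks of $U_W|_{\Hdg(W)}$ with eigenvalue $\mu$. We call the pairs $(T_\mu,J_\mu)$ the \emph{pieces} of $W$.

\subsection{Blowups}
Let $\varphi\colon W'\to W$ be the blowup of a smooth connected subvariety $Z$ of codimension $c\ge2$, with exceptional divisor $D$. The classical blowup formula gives an orthogonal decomposition of integral Hodge structures
\begin{equation}\label{eq:classical}
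T_{W'}=\varphi^*T_W\oplus T_Z(-1),
\end{equation}
in which $\varphi_*$ is the first projection. Here we set $T_Z=0$ if $Z$ is a point or a curve.

Let $Q$ be the Novikov variable of $W$ and $t'$ the coordinates on $\Hdg(W')$. Put $\Bbbk=\CC((\fq^{1/(2c-2)}))$ and $\cR=\Bbbk[[Q,t']]$. Send the Novikov monomial of a curve class $\beta$ to $Q^{\varphi_*\beta}\fq^{-D\cdot\beta}$ if $\beta$ lies on $W'$, and to $Q^{\beta}\fq^{-c_1(\mathcal N_{Z/W})\cdot\beta/(c-1)}$ if $\beta$ lies on $Z$. A superscript $\circ$ denotes the value at $Q=t'=0$.

\begin{theorem}[Iritani]\label{thm:iritani}
There are classes $\tau\in\Hdg(W)\otimes\cR$ and $\varsigma_1,\dots,\varsigma_{c-1}\in\Hdg(Z)\otimes\cR$, and an isomorphism
\[
\Psi\colon H^\even(W')\otimes\cR\longrightarrow\bigl(H^\even(W)\oplus H^\even(Z)^{\oplus(c-1)}\bigr)\otimes\cR
\]
with first component $\Psi_W$, having the following properties.
\begin{enumerate}
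\item $\Psi$ conjugates $U_{W'}$ to $U_W(\tau)\oplus\bigoplus_jU_Z(\varsigma_j)$. It identifies the spans of the Hodge classes on the two sides, and also their orthogonal complements.
\item The coordinates of $\tau-\tau^\circ$ and of the $\varsigma_j-\varsigma_j^\circ$ together form a system of formal coordinates for $\cR$ over $\Bbbk[[Q]]$. The class $\tau^\circ$ lies in degrees at least four, and the degree-two part of $\varsigma_j^\circ$ lies in $H^2(Z,\CC)$.
\item For a homogeneous class $\alpha$, the class $\Psi_W^\circ(\alpha)-\varphi_*\alpha$ lies in degrees greater than $\deg\alpha$.
\end{enumerate}
\end{theorem}

This is the isomorphism of quantum connections of \cite[Theorem~5.18]{iritani}, taken at $z=0$ and restricted to Hodge parameters by \cite[Proposition~8 and Corollary~11]{iritani-notes}. Parts (2) and (3) are contained in the properties listed as (a)--(e) in \cite[Section~2]{iritani-notes}. In particular, (3) expresses that $\Psi_W^\circ=\varphi_*+O(\fq^{-1})$ is homogeneous of degree zero, with $\deg\fq>0$.

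\begin{lemma}\label{lem:surface}
Suppose that $Z$ is a surface with $p_g>0$ and minimal model $S$, and let $\mu$ be the coefficient of $1$ in $\varsigma=\varsigma_1$. Then $U_Z(\varsigma)$ acts on $T_Z$ by $\mu$. If $p_g\ge2$, then on $\Hdg(Z)$ it has exactly $\rho(S)$ Jordan blocks with eigenvalue $\mu$, and two of them have size two when $K_S^2=0$.
\end{lemma}

\begin{proof}
Write $H^\bullet(Z)=H^\bullet(S)\oplus\bigoplus\QQ E_j$, where the $E_j$ are the total exceptional classes. To compute Gromov--Witten invariants we may deform $Z$ to the blowup of $S$ at very general points. These lie on no rational curve, since $S$ is not uniruled. A nonconstant stable map of genus zero then either misses every $E_j$ or has image in one of them. In the first case its class contributes nothing, because $K_S$ is nef and $\Mbar_{0,0}(Z,\beta)$ has negative virtual dimension. The class $dE_j$ needs $d-1$ point insertions, which can be moved off $E_j$, so only $d=1$ contributes. Hence
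\[
a\star b=a\smile b+\sum_ju_j\,(a,E_j)(b,E_j)\,E_j ,
\]
where $u_j\neq0$ is $e^{(\varsigma,E_j)}$ times the image in $\cR$ of the Novikov monomial of $E_j$. If $s$ is the coefficient of $\pt$ in $\varsigma$, then $N_Z\ceq U_Z(\varsigma)-\mu$ is given by
\[
N_Z(a)=-(K_Z+s\,\pt)\smile a+\sum_ju_j\,(a,E_j)\,E_j .
\]
It vanishes on $T_Z$, and $\pt-u_jE_j$ is an eigenvector with the nonzero eigenvalue $-u_j$. Dividing $\Hdg(Z)$ by these eigenvectors does not change the Jordan blocks with eigenvalue zero. The quotient is identified with $\Hdg(S)$, and $N_Z$ acts on it as cup product with $-K_S+s'\pt$ for some $s'$.

If $p_g\ge2$, then $K_S$ is not numerically trivial. The kernel of this cup product is then spanned by $\pt$ and the divisor classes orthogonal to $K_S$, so it has dimension $\rho(S)$. The image is the plane spanned by $K_S$ and $\pt$, which lies in the kernel when $K_S^2=0$.
\end{proof}

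\begin{lemma}\label{lem:blowup}
The pieces of $W'$ are the pairs $(\varphi^*T,J)$, where $(T,J)$ is a piece of $W$, together with one further piece if $T_Z\ne0$. This piece consists of $T_Z(-1)\otimes\CC$ and the sizes of the Jordan blocks of $U_Z(\varsigma)|_{\Hdg(Z)}$ for the eigenvalue $\mu$ of Lemma~\ref{lem:surface}.
\end{lemma}

\begin{proof}
The substitution of Novikov variables embeds the coefficient ring of $W'$ in $\cR$. For $W$, the coefficient of each $Q^\beta$ in $U_W$ is polynomial in the $t_i$ with $d_i\ge2$, by the dimension formula. Translation by $\tau^\circ$ is defined and injective on the ring of such series. So by Theorem~\ref{thm:iritani}(2), substituting $\tau$ embeds this ring in $\cR$. The pieces of $W$ and $W'$ may therefore both be computed over an algebraic closure of the field of fractions of $\cR$.

Let $y$ be the coefficient of $1$ in $\varsigma_j-\varsigma_j^\circ$. In the coordinates of Theorem~\ref{thm:iritani}(2), both $U_W(\tau)$ and $U_Z(\varsigma_j)-y$ are independent of $y$. So $U_W(\tau)$ and $U_Z(\varsigma_j)$ have no common eigenvalue. Theorem~\ref{thm:iritani}(1) and Lemma~\ref{lem:surface} now give the asserted list of pieces, with the correct Jordan blocks and with subspaces of the correct dimensions.

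It remains to locate the subspaces. Let $T'\subset T_{W'}\otimes\CC$ and $T\subset T_W\otimes\CC$ belong to the same eigenvalue, where $T=0$ for the further piece. Then $\Psi_W(T')\subset T\otimes\cR$. Both subspaces are constant by Lemma~\ref{lem:constant}, so we may set $Q=t'=0$ and take components of degree four. Theorem~\ref{thm:iritani}(3) gives
\[
\varphi_*T'\subset T .
\]
For the further piece, \eqref{eq:classical} and equality of dimensions yield $T'=T_Z(-1)\otimes\CC$. Every other $T'$ is orthogonal to $T_Z(-1)$, so it lies in $\varphi^*T_W\otimes\CC$. Hence $T'\subset\varphi^*T$, and the dimensions again agree.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
Say that a piece $(T,J)$ of $W$ \emph{comes from a surface} if there is a minimal surface $S$ with $p_g(S)>0$ such that:
\begin{itemize}
\item $T$ is spanned by $T\cap T_W$, which is a Hodge sublattice isometric to $T_S(-1)$ as an integral Hodge structure;
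\item if $p_g(S)\ge2$, then $J$ has $\rho(S)$ entries, two of which equal $2$ when $K_S^2=0$.
\end{itemize}
By \eqref{eq:classical} and Lemmas~\ref{lem:surface} and~\ref{lem:blowup}, all pieces of $W'$ come from surfaces if and only if all pieces of $W$ do. The weak factorization theorem~\cite{akmw} joins any rational fourfold to $\PP^4$ by blowups and blowdowns of smooth projective fourfolds along smooth connected centres. Since $\PP^4$ has no pieces, every piece of a rational fourfold comes from a surface.

Now let $X$ be as in the proposition, and suppose that it is rational. It has a single piece, so $T_X\cong T_S(-1)$ for a minimal surface $S$ with $p_g(S)=h^{3,1}(X)\ge2$ and $\rho(S)=\dim\ker N$. The class $K_S$ is nef, and Lemma~\ref{lem:HR} excludes $K_S^2=0$. Thus $K_S^2\ge1$. Since $b_2(S)=\rk T_X+\rho(S)$, Noether's formula reads
\[
K_S^2+\rho(S)+8h^{1,0}(S)=n_X+1 .
\]
It follows that $K_S^2\le n_X$, and that either hypothesis of the proposition forces $\rho(S)=1$.

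A primitive nondegenerate sublattice of a unimodular lattice has the same determinant as its orthogonal complement, up to sign. So a generator $h$ of $\NS(S)\tors$ satisfies
\[
h^2=|\det T_S|=|\det T_X|=d_X .
\]
As $K_S$ is numerically a nonzero integer multiple of $h$, we conclude that $d_X\le K_S^2\le n_X$.
\end{proof}

\section{Irrationality of the Four Families}\label{sec:results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The fourfold $X$ is Fano with $b_2(X)=1$ and $h^{3,1}(X)\ge2$, and $U_X$ is a scalar on $T_X$ by Lemma~\ref{lem:scalar}. In types \kt{b11} and \kt{c6} we have $n_X\le1$ by Proposition~\ref{prop:lattices}. In types \kt{b8} and \kt{c1} we have $\dim\ker N\le1$ by Proposition~\ref{prop:lines}. So Proposition~\ref{prop:criterion} applies in every case, and rationality would give $d_X\le n_X$. But Proposition~\ref{prop:lattices} gives
\[
d_X\ge3>1\ge n_X\ \text{ for \kt{b11} and \kt{c6}},\qquad
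d_X\ge12>3=n_X\ \text{ for \kt{b8}},
\]
and $d_X=21>9=n_X$ for \kt{c1}.
\end{proof}

\end{document}
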